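\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sign}{sign}

\title[Dimension comparison for Sobolev hypersurfaces]{A short proof of the dimension comparison estimate for Sobolev hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Magnani and Zapadinskaya that Sobolev hypersurfaces of a stratified group satisfy Gromov's dimension comparison estimate. It rests on the Stokes theorem for one smooth mapping on one disc, and on the fact that the left invariant vector fields tangent to the hypersurface form a Lie algebra. The proof also reaches the limiting Sobolev exponent.
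\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth hypersurface must be somewhere transversal to a bracket generating distribution. This note concerns the persistence of this fact when the hypersurface has only Sobolev regularity.

Transversality has a metric counterpart that requires no tangent spaces. In an equiregular Carnot-Carath\'eodory space of topological dimension $q$ and Hausdorff dimension $Q$, a compact set $K$ of topological dimension $q-1$ satisfies
\begin{equation}\label{gromov}
\dim_H K\ge Q-1,
\end{equation}
where $\dim_H$ refers to the sub-Riemannian distance. This is due to Gromov, see 2.1 of \cite{Gromov}.

Rectifiability cannot replace the topological assumption. The first Heisenberg group has $Q=4$, yet by work of Balogh, Hoefer-Isenegger and Tyson it contains the graph of a BV function of two variables whose Hausdorff dimension is two, \cite{BHT}, \cite{BT}. Such examples do not exist among $W^{1,1}$ hypersurfaces of maximal rank in Heisenberg groups, see \cite{BHW}, \cite{MMM}. For general stratified groups, Magnani and Zapadinskaya proved the following result, \cite[Theorem~1.1]{MZ}.

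\begin{theorem}[Dimension comparison]\label{dimension}
Let $\R^q$ carry the structure of a noncommutative stratified group, with homogeneous distance $d$, Hausdorff dimension $Q$ and horizontal fibers of dimension $m_1$. Suppose that
\begin{equation}\label{exponent}
p>q-m_1\qquad\mbox{or}\qquad p=q-m_1=1.
\end{equation}
If $\Omega\subset\R^{q-1}$ is a nonempty open set and the differential of $f\in W^{1,p}_\loc(\Omega,\R^q)$ has rank $q-1$ a.e., then $\Sigma=f(\Omega)$ satisfies $\cH^{Q-1}_d(\Sigma)>0$. Hence $\dim_H\Sigma\ge Q-1$.
\end{theorem}

Here $f$ may be any representative of its Sobolev class. Our purpose is to give a simpler proof of this theorem. We keep the two intermediate results of \cite{MZ} and prove both of them anew. The first is analytic.

\begin{theorem}[Exterior differentiation]\label{exterior}
Let $1\le k<n$, and let $p>k$ or $p=k=1$. Let $\Omega\subset\R^n$ be open, let $f\in W^{1,p}_\loc(\Omega,\R^m)$ and let $\eta$ be a $k$-form of class $C^1$ on $\R^m$. If $f^*\eta=0$ a.e., then $f^*(d\eta)=0$ a.e.
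\end{theorem}

The proof in \cite{MZ} defines oriented integrals of Sobolev forms, extracts a blow-up sequence that converges uniformly on a sphere, and treats $k<n-1$ by slicing. We avoid these three steps. Adding the coefficients of $\eta$ to the components of $f$, we make $d\eta$ constant. The error to be estimated then involves only gradients, so the values of $f$ need not be controlled. After mollifying, it is enough to apply the classical Stokes theorem on a single disc, found by averaging over translations.

The second result is geometric. We write $(H_1)_x$ for the horizontal fiber at $x$.

\begin{theorem}[Low rank property]\label{lowrank}
Let the group, $p$ and $\Omega$ be as in Theorem~\ref{dimension}, and let $f\in W^{1,p}_\loc(\Omega,\R^q)$ satisfy
\begin{equation}\label{tangency}
df_y(\R^{q-1})+(H_1)_{f(y)}\ne\R^q\qquad\mbox{for a.e.\ }y\in\Omega.
\end{equation}
Then $df$ has rank less than $q-1$ on a set of positive measure, and almost everywhere if the group has step two.
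\end{theorem}

Condition \eqref{tangency} holds when either of the two subspaces contains the other, so this statement includes Theorems~1.3 and~5.2 of \cite{MZ}. Those are proved by induction on the strata, with auxiliary forms built from the structure constants. We observe instead that, for $f$ of maximal rank, the left invariant vector fields that are a.e.\ tangent to $f$ form a proper subalgebra, which therefore cannot contain the first stratum. Theorem~\ref{dimension} follows by a covering argument, with no use of density formulas for Hausdorff measures on submanifolds.

Several ideas come from earlier work. Integration over small spheres was used for this problem by Magnani, Mal\'y and Mongodi, \cite{MMM}. The use of Morrey's inequality on these spheres, and of a decomposable form annihilating the horizontal directions, is taken from \cite{MZ}. Theorem~\ref{exterior} is close to M\"uller's identity $\mathrm{Det}=\det$, \cite{MullerDet}, which De Lellis and Ghiraldin extended by means of boundary integrals, \cite{DG}. Our bracket computation is the classical one from the Frobenius theorem; see \cite{AM} for its use with currents and \cite{AKL} for a similar subalgebra of invariant directions. The covering argument is Gromov's estimate for tubes of horizontal curves, \cite{Gromov}, \cite{Pansu}.

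Sections~\ref{discs}--\ref{groups} contain the whole proof. Besides calculus of smooth forms, it uses only Morrey's inequality and standard facts from \cite{EG}. Section~\ref{limiting} is a complement, showing that \eqref{exponent} can be weakened to $p\ge q-m_1$.

\section{Jacobians on discs}\label{discs}

By a \emph{disc} we mean a closed ball $\Delta$ in an oriented affine $(k+1)$-plane of $\R^n$. Its boundary $\partial\Delta$ is a $k$-sphere. The symbol $\fint$ denotes the mean value. For a $(k+1)$-form $\alpha$, this means $\fint_\Delta\alpha=\cH^{k+1}(\Delta)^{-1}\int_\Delta\alpha$. All norms of matrices and forms are Euclidean.

\begin{lemma}\label{boundary}
Let $p>k$ or $p=k=1$. There is $C=C(k,p)$ such that, for every disc $\Delta$ and all functions $w_0,\ldots,w_k$ that are smooth near $\Delta$,
\begin{equation}\label{jacobian}
\left|\fint_\Delta dw_0\wedge\cdots\wedge dw_k\right|
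\le C\prod_{j=0}^k\left(\fint_{\partial\Delta}|Dw_j|^p\right)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume that $\Delta$ has radius one. Subtracting a constant, we may also assume that $w_0$ vanishes at a point of $\partial\Delta$. Then
\[
\sup_{\partial\Delta}|w_0|\le C\,\|Dw_0\|_{L^p(\partial\Delta)},
\]
by Morrey's inequality on the $k$-sphere if $p>k$, and by the fundamental theorem of calculus if $k=1$. The Stokes theorem gives
\[
\left|\int_\Delta dw_0\wedge\cdots\wedge dw_k\right|
=\left|\int_{\partial\Delta}w_0\,dw_1\wedge\cdots\wedge dw_k\right|
\le\sup_{\partial\Delta}|w_0|\int_{\partial\Delta}|Dw_1|\cdots|Dw_k|.
\]
Since $p\ge k$, H\"older's inequality yields \eqref{jacobian}.
\end{proof}

\section{Exterior differentiation of pullback forms}\label{differentiation}

Pullbacks by a Sobolev mapping are understood pointwise a.e., using its weak differential.

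\begin{proof}[Proof of Theorem~\ref{exterior}]
\textbf{Step 1.} (\emph{Making $d\eta$ constant})

Multiplying $\eta$ by a cutoff function preserves the hypothesis. It does not change $f^*(d\eta)$ on the preimage of an open ball where the cutoff equals one. Countably many balls cover $\R^m$, so we may assume that $\eta=\sum_J\eta_J\,dx_J$ has compact support. We introduce one new variable $t_J$ for each multi-index $J$ and set
\[
F=\big(f,(\eta_J\circ f)_J\big),\qquad\lambda=\sum_Jt_J\,dx_J.
\]
The form $d\lambda=\sum_Jdt_J\wedge dx_J$ has constant coefficients. By the chain rule, $F\in W^{1,p}_\loc$ and
\[
F^*\lambda=f^*\eta=0,\qquad F^*(d\lambda)=f^*(d\eta)\qquad\mbox{a.e.}
\]
As $\delta\to0$, the mollifications $F_\delta$ of $F$ satisfy
\begin{equation}\label{mollify}
DF_\delta\to DF\ \mbox{ in }L^p_\loc,\qquad F_\delta^*\lambda\to0\ \mbox{ in }L^1_\loc.
\end{equation}
The second limit holds because the $t_J$-components of $F_\delta$ are uniformly bounded and converge a.e., while the $k\times k$ minors of $DF_\delta$ converge in $L^1_\loc$, since $p\ge k$.

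\smallskip
\textbf{Step 2.} (\emph{Choice of a disc})

By the Lebesgue differentiation theorem, at a.e.\ $z\in\Omega$ the linear mapping $A=DF(z)$ satisfies $\fint_{B(z,r)}|DF-A|^p\to0$ as $r\to0$. We fix such a point, an oriented $(k+1)$-dimensional subspace $\Pi\subset\R^n$ and $0<\eps<1$. By \eqref{mollify}, choosing first $r$ and then $\delta$ small, we obtain a smooth mapping $u=F_\delta$ such that
\[
h=|Du-A|^p+\frac{|u^*\lambda|}{r}\qquad\mbox{satisfies}\qquad\fint_{B(z,2r)}h\le2^{-n}\eps^p.
\]
Let $S=\Pi\cap\partial B(0,r)$. Fubini's theorem gives
\[
\fint_{B(z,r)}\left(\fint_{x+S}h\right)dx
=\fint_S\left(\fint_{B(z+s,r)}h\right)d\cH^k(s)
\le2^n\fint_{B(z,2r)}h\le\eps^p.
\]
Hence some disc $\Delta\subset B(z,2r)$ of radius $r$, parallel to $\Pi$, satisfies
\begin{equation}\label{good}
\fint_{\partial\Delta}\left(|Du-A|^p+\frac{|u^*\lambda|}{r}\right)\le\eps^p.
\end{equation}

\smallskip
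\textbf{Step 3.} (\emph{Two estimates on the disc})

The Stokes theorem and \eqref{good} give
\[
\left|\fint_\Delta u^*(d\lambda)\right|\le\frac{k+1}{r}\fint_{\partial\Delta}|u^*\lambda|\le(k+1)\,\eps.
\]
Next we write $u=A+v$ and expand $u^*(d\lambda)-A^*(d\lambda)$. Since $d\lambda$ is constant, we get a fixed number of terms $dw_0\wedge\cdots\wedge dw_k$. In each term, every $w_j$ is a component of $A$ or of $v$, and at least one is a component of $v$. Thus Lemma~\ref{boundary} and \eqref{good} give
\[
\left|\fint_\Delta\big(u^*(d\lambda)-A^*(d\lambda)\big)\right|\le C\eps,
\]
with $C$ depending only on $k$, $m$, $p$ and $|A|$.

The form $A^*(d\lambda)$ is constant, so its mean over $\Delta$ is its value on the unit $(k+1)$-vector orienting $\Pi$. By the two estimates, this value is at most $(C+k+1)\eps$ in modulus. Since $\eps$ and $\Pi$ are arbitrary, we conclude that $(F^*(d\lambda))_z=A^*(d\lambda)=0$.
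\end{proof}

\section{Hypersurfaces in stratified groups}\label{groups}

Let $\cg=V_1\oplus\cdots\oplus V_\iota$ be the Lie algebra of left invariant vector fields of the group. The first stratum $V_1$ has dimension $m_1$ and generates $\cg$, and $(H_1)_x=\{X(x):X\in V_1\}$. The group is identified with $\R^q$ by exponential coordinates, in which the Lebesgue measure $\cL^q$ is both left and right invariant. The distance $d$ is left invariant and homogeneous under the group dilations. Consequently, for some $c>0$,
\begin{equation}\label{metric}
\cL^q\big(B_d(x,r)\big)=c\,r^Q,\qquad d\big(x,x\exp(sX)\big)=s\,d(0,\exp X)
\end{equation}
for all $x\in\R^q$, $r,s>0$ and $X\in V_1$.

Given $f\in W^{1,p}_\loc(\Omega,\R^q)$, with $\Omega\subset\R^{q-1}$, we define for a.e.\ $y$ the subspace
\[
T_y=\big\{X\in\cg:X(f(y))\in df_y(\R^{q-1})\big\}.
\]
Its dimension is the rank of $df_y$. A left invariant form $\omega$ satisfies $(f^*\omega)_y=0$ exactly when its restriction to $T_y$ is zero.

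\begin{lemma}\label{bracket}
Assume \eqref{exponent}, and let $W\supset V_1$ be a subspace of $\cg$ such that $T_y+W\ne\cg$ for a.e.\ $y$. Then $W+[W,W]\subset T_y$ at a.e.\ point $y$ where $T_y$ is a hyperplane.
\end{lemma}

\begin{proof}
The codimension $k$ of $W$ satisfies $1\le k\le q-m_1$. Let $\omega$ be the left invariant $k$-form obtained by pulling back a volume form of the vector space $\cg/W$. Then
\begin{equation}\label{volume}
\omega(Z_1,\ldots,Z_k)\ne0\quad\Longleftrightarrow\quad W+\spa\{Z_1,\ldots,Z_k\}=\cg.
\end{equation}
Our assumption therefore gives $f^*\omega=0$ a.e. By Theorem~\ref{exterior}, the form $d\omega$ vanishes on $T_y$ for a.e.\ $y$.

Fix such a point, where in addition $T_y$ is a hyperplane and $T_y+W\ne\cg$. Then $W\subset T_y$, and we can write $T_y=W\oplus\spa\{Z_2,\ldots,Z_k\}$. Recall that for left invariant forms and vector fields
\[
d\omega(X_0,\ldots,X_k)=\sum_{i<j}(-1)^{i+j}\,\omega\big([X_i,X_j],X_0,\ldots,\widehat{X}_i,\ldots,\widehat{X}_j,\ldots,X_k\big).
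\]
For $X,Y\in W$ this gives
\[
0=d\omega(X,Y,Z_2,\ldots,Z_k)=-\omega\big([X,Y],Z_2,\ldots,Z_k\big),
\]
since in every other term $X$ or $Y$ is an argument of $\omega$. By \eqref{volume}, the vector $[X,Y]$ belongs to $T_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowrank}]
Condition \eqref{tangency} says that $T_y+V_1\ne\cg$ a.e. Suppose that $T_y$ is a hyperplane for a.e.\ $y$. Then the subspace
\[
W=\{X\in\cg:X\in T_y\mbox{ for a.e.\ }y\in\Omega\}
\]
contains $V_1$. Considering a basis of $W$, we see that $W\subset T_y$ for a.e.\ $y$. Hence $W\ne\cg$, and Lemma~\ref{bracket} gives $[W,W]\subset W$. This is impossible, because $V_1$ generates $\cg$.

In step two we apply Lemma~\ref{bracket} to $V_1$ itself. Since $V_1+[V_1,V_1]=\cg$, the set where $T_y$ is a hyperplane must be negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Suppose that $\cH^{Q-1}_d(\Sigma)=0$ and fix $X\in V_1$. We will show that $X\in T_y$ a.e. Applied to a basis of $V_1$, this gives \eqref{tangency}, so Theorem~\ref{lowrank} contradicts the assumption on the rank.

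\smallskip
\textbf{Step 1.} (\emph{The flow of $X$ sweeps a null set})

Let $\Gamma=\{\exp(tX):0\le t\le1\}$, let $a=1+d(0,\exp X)$ and let $0<r\le1$. Writing $t=s+jr$, with $0\le s<r$ and $j$ an integer, we obtain from \eqref{metric} that
\[
B_d(x,r)\cdot\Gamma\subset\bigcup_{0\le j\le1/r}B_d(x,ar)\cdot\exp(jrX).
\]
There are at most $2/r$ sets in this union. By the right invariance of $\cL^q$, it follows that
\[
\cL^q\big(B_d(x,r)\cdot\Gamma\big)\le2c\,a^Q\,r^{Q-1}.
\]
We can cover $\Sigma$ by balls of radii $r_i\le1$ with $\sum_ir_i^{Q-1}$ arbitrarily small. Therefore $\cL^q(\Sigma\cdot\Gamma)=0$.

\smallskip
\textbf{Step 2.} (\emph{Tangency of $X$})

Up to a null set, $\Omega$ is a countable union of measurable sets $E$, on each of which $f=g$ and $df=dg$ for some $g\in C^1(\R^{q-1},\R^q)$, see \cite[Section~6.6]{EG}. The $C^1$ mapping
\[
\Phi(y,t)=g(y)\exp(tX)
\]
sends $E\times[0,1]$ into the null set $\Sigma\cdot\Gamma$. By the area formula, its Jacobian vanishes a.e.\ in $E\times[0,1]$. Denoting right translations by $R$, we have
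\[
d\Phi_{(y,t)}(\xi,\tau)=dR_{\exp(tX)}\big(dg_y(\xi)+\tau X(g(y))\big).
\]
For a.e.\ $y\in E$ the differential $dg_y=df_y$ is injective, so $d\Phi_{(y,t)}$ is singular only if $X(f(y))$ lies in the image of $df_y$. Thus $X\in T_y$ for a.e.\ $y\in E$, and hence for a.e.\ $y\in\Omega$.
\end{proof}

\section{The limiting exponent}\label{limiting}

The strict inequality $p>k$ was needed only in Lemma~\ref{boundary}. For $p=k$, that lemma is a form of the classical isoperimetric inequality for mappings, see for instance \cite{MullerHigh}. We include its standard proof.

\begin{theorem}
Theorem~\ref{exterior} holds for all $p\ge k$. Theorems~\ref{dimension} and~\ref{lowrank} hold for all $p\ge q-m_1$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{jacobian} for $p=k$, since Sections~\ref{differentiation} and~\ref{groups} then apply unchanged. We may take for $\Delta$ the unit ball of $\R^{k+1}$. By homogeneity in each $w_j$, it is enough to bound $\int_\Delta\det Dw$ by a constant $C(k)$ when $w=(w_0,\ldots,w_k)$ and $\|Dw_j\|_{L^k(\partial\Delta)}\le1$ for every $j$.

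By the area formula, the function
\[
\nu(x)=\sum_{y\in\Delta\cap w^{-1}(x)}\sign\det Dw(y)
\]
is defined a.e., integer valued and integrable, and $\int_\Delta w^*\gamma=\int_{\R^{k+1}}\nu\,\gamma$ for every continuous $(k+1)$-form $\gamma$. For a smooth compactly supported $k$-form $\beta$ with $|\beta|\le1$, the Stokes theorem gives
\[
\left|\int_{\R^{k+1}}\nu\,d\beta\right|=\left|\int_{\partial\Delta}w^*\beta\right|\le\int_{\partial\Delta}|Dw|^k\le C.
\]
So $\nu\in BV(\R^{k+1})$, with total variation at most $C$. The Sobolev inequality $\|\nu\|_{L^{(k+1)/k}}\le C\,|D\nu|(\R^{k+1})$, \cite[Section~5.6]{EG}, and the integrality of $\nu$ now give
\[
\left|\int_\Delta\det Dw\right|=\left|\int_{\R^{k+1}}\nu\right|\le\int_{\R^{k+1}}|\nu|^{(k+1)/k}\le C.\qedhere
\]
\end{proof}

\end{document}
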